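\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Du}{\mathscr{A}}
\newcommand{\UD}{U^2_\Delta}
\newcommand{\XD}{X^{s,\alpha}_\Delta}
\newcommand{\Ma}{M^{s,\alpha}_{2,1}}

\begin{document}
\title{\bf A Short Proof of Sharp Well-Posedness for NLS\\ in $\alpha$-Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We consider the equation
$$
\ii u_t+\Delta u+\lambda|u|^{2\kappa}u=0,\qquad \kappa\in\mathbb N,\ \ \kappa\ge 2/d .
$$
A theorem of Han and Wang states that it is globally well-posed for small data in $\Ma(\R^d)$ if $s>d\alpha/2-\alpha/\kappa$, and ill-posed below this index. We give a short proof, in which their case analysis is replaced by one application of the Cauchy--Schwarz inequality and one of the pigeonhole principle. The same proof covers the endpoint $s=d\alpha/2-\alpha/\kappa$. Ill-posedness is obtained at every prescribed positive time.

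\medskip
\noindent{\bf Key words.} NLS, $\alpha$-modulation space, bilinear estimate, endpoint regularity, norm inflation.

\section{Introduction}

This paper concerns the initial value problem for the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\ii u_t+\Delta u+\lambda|u|^{2\kappa}u=0,\qquad u(0)=u_0,
\end{equation}
on $\R_+\times\R^d$, where $\R_+=[0,\infty)$, $\lambda\in\R\setminus\{0\}$, and $\kappa\ge2/d$ is an integer. Smooth decaying solutions conserve the $L^2$ norm and the energy
$$
E=\|\nabla u\|_2^2-\frac{\lambda}{\kappa+1}\|u\|_{2\kappa+2}^{2\kappa+2}.
$$
The equation is preserved by the scaling and the Galilean transformations
\begin{equation}\label{sym}
u\mapsto\mu^{1/\kappa}u(\mu^2t,\mu x),\qquad
u\mapsto e^{\ii(x\cdot\omega-t|\omega|^2)}u(t,x-2t\omega).
\end{equation}
The scaling singles out the Sobolev index $\sigma=d/2-1/\kappa\ge0$. Small data in $H^\sigma$ have global solutions \cite{CW}, while well-posedness fails in $H^s$ for $s<\sigma$ \cite{CCT}.

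Some data outside $H^\sigma$ can still be handled, by decomposing frequency space more finely. Wang and Hudzik \cite{WH} obtained global solutions for small data in Feichtinger's modulation space $M^0_{2,1}$. Han and Wang \cite{HW} then treated the $\alpha$-modulation spaces of Gr\"obner \cite{Gr}. To define these, fix $0\le\alpha<1$ and a sufficiently large constant $C_0\ge1$. For $k\in\Z^d$ put
$$
N_k=\langle k\rangle^{1/(1-\alpha)},\qquad \omega_k=N_k^\alpha k,\qquad B_k=B(\omega_k,C_0N_k^\alpha),
$$
and let
$$
\|f\|_{\Ma}\sim\sum_{k\in\Z^d}N_k^s\|\widehat f\|_{L^2(B_k)}.
$$
For $\alpha=0$ this is the modulation space $M^s_{2,1}$. We solve \eqref{NLS} in the form
\begin{equation}\label{NLSi}
u=S(t)u_0+\ii\lambda\Du(|u|^{2\kappa}u),\qquad S(t)=e^{\ii t\Delta},\qquad \Du F(t)=\int_0^tS(t-\tau)F(\tau)\,d\tau .
\end{equation}
For $T>0$, let $\mathcal D_T$ be the set of Schwartz data which have a solution $u\in C([0,T],\mathscr S)$, and put $\Phi_Tu_0=u(T)$. By a solution map at time $T$ we mean any map which agrees with $\Phi_T$ wherever both are defined.

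\begin{thm}\label{main}
Let $d\ge1$, $\kappa\in\mathbb N$, $\kappa\ge2/d$, $0\le\alpha<1$, and $s_\kappa=\alpha\sigma=d\alpha/2-\alpha/\kappa$.
\begin{itemize}
\item[\rm(i)] Let $s\ge s_\kappa$. There is $\varepsilon>0$ such that, for $\|u_0\|_{\Ma}\le\varepsilon$, equation \eqref{NLSi} has exactly one solution in the space $\XD$ defined in \eqref{X}. This solution belongs to $C(\R_+,\Ma)$ and satisfies
$$
\sup_{t\ge0}\|u(t)\|_{\Ma}+\|u\|_{\XD}\lesssim\|u_0\|_{\Ma}.
$$
It is a Lipschitz function of $u_0$, and $S(-t)u(t)$ converges in $\Ma$ as $t\to\infty$.
\item[\rm(ii)] Let $s<s_\kappa$ and $T>0$. No solution map at time $T$ is of class $C^{2\kappa+1}$ from a neighbourhood of zero in $\Ma$ to $\Ma$.
\item[\rm(iii)] Let $\alpha=0$, $s<0$ and $T>0$. There are $f_n\in\mathcal D_T$ with $\|f_n\|_{M^s_{2,1}}\to0$ and $\|\Phi_Tf_n\|_{M^s_{2,1}}\to\infty$. In particular, the solution map is discontinuous at zero in $M^s_{2,1}$.
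\end{itemize}
\end{thm}

This contains the main result of Han and Wang \cite[Theorem 1.2]{HW}, which consists of (i) for $s>s_\kappa$, the failure of $C^{2\kappa+1}$ regularity, and the discontinuity for $\alpha=0$. The endpoint $s=s_\kappa$ is left open there. For $0<\alpha<1$ it appears to be new.

The bulk of \cite{HW} is the proof of a multilinear estimate. The interactions are divided into three classes by the size of the output frequency. The dual function is decomposed differently in each class: by $\alpha$-boxes, dyadically, or by boxes with a varying intermediate parameter. This calls for a family of dual spaces and for embeddings between them. Each class is then divided into cases, and the cubic equation needs an additional argument.

We keep the solution space of \cite{HW} and its two analytic inputs, the Strichartz and bilinear $L^2$ estimates, but we do not decompose the dual function. Consider a product of localized waves with largest frequency $N$ and output frequency $K$. The argument has three steps.
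\begin{itemize}
\item Summing over the output boxes by Cauchy--Schwarz costs $(N/K)^{\alpha/\kappa}$.
\item If $K\ll N$, the pigeonhole principle gives two disjoint pairs of waves with well separated frequencies. Together they gain $(K/N)^{1/\kappa}$.
\item Any power less than one of this gain passes to the Duhamel integral. The power $\alpha$ cancels the cost exactly.
\end{itemize}
All $d$ and $\kappa$ are treated at once, and no logarithm is lost. No result of \cite{HW} is used.

For (ii) we test the first nonlinear Picard iterate on a wave packet, as in \cite{Bo97,HW}. A positivity identity removes the need to compute the phase. Part (iii) requires a different argument from the one in \cite[Section 6]{HW}. There a datum of frequency $N$, normalized in $M^s_{2,1}$, is treated as small in $M^{-s/2}_{2,1}$, although that norm is of size $N^{-3s/2}\gg1$. Norm inflation in $M^s_{2,1}$ along times tending to zero was later proved by Bhimani and Carles \cite{BC}. We obtain it at a prescribed time from the symmetries \eqref{sym} and the virial identity.

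We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the fixed parameters, and $a\sim b$ if $a\lesssim b\lesssim a$. The norm of $L^q(\R^d)$ is $\|\cdot\|_q$, and $L^q_{t,x}=L^q(\R_+\times\R^d)$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. We fix
$$
m=2\kappa+1,\qquad p=\frac{2(d+2)}d,\qquad r=\kappa(d+2)\ge p,\qquad \frac1\rho=\frac1p+\frac1r .
$$
These exponents satisfy
\begin{equation}\label{exponents}
\frac1{p'}=\frac1p+\frac{2\kappa}r,\qquad
\frac2\rho+\frac{2\kappa-2}r=1,\qquad
\frac1\rho=\frac1{2\kappa}+\Big(1-\frac1\kappa\Big)\frac1p .
\end{equation}

Section \ref{spaces} sets up the spaces and the linear estimates, and Section \ref{bil} contains the bilinear estimate. Part (i) is proved in Section \ref{multi}, and parts (ii) and (iii) in Section \ref{ill}.

\section{Function spaces}\label{spaces}

\subsection{The frequency decomposition}

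We recall the basic properties of the $\alpha$-covering \cite{BN,Gr}. The balls $B_k$ cover $\R^d$, each of them meets only $O(1)$ others, and
\begin{equation}\label{cover}
|\omega_k|\le N_k\le|\omega_k|+N_k^\alpha,\qquad \langle\xi\rangle\sim N_k\quad\text{for }\xi\in B_k .
\end{equation}
Take a smooth nonnegative partition of unity $\psi_k$ subordinate to the $B_k$, with $\psi_k=\psi_0(\cdot-k)$ if $\alpha=0$. We put $\Box_k=\mathscr F^{-1}\psi_k\mathscr F$ and use the norm $\|f\|_{\Ma}=\sum_kN_k^s\|\Box_kf\|_2$.

\subsection{$U^2_\Delta$ and $X^{s,\alpha}_\Delta$}

An \emph{atom} is a finite sum $\sum_i\chi_{I_i}(t)S(t)\phi_i$, where the $I_i=[a_i,b_i)\subset\R_+$ are disjoint, possibly unbounded, and $\sum_i\|\phi_i\|_2^2\le1$. The Banach space $\UD$ consists of the sums $u=\sum_nc_nv_n$ of atoms $v_n$ with $\sum|c_n|<\infty$. Its norm is the infimum of $\sum|c_n|$ over such representations. For $s\ge0$, $\XD$ is the Banach space of $u\in\UD$ with
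\begin{equation}\label{X}
\|u\|_{\XD}=\sum_kN_k^s\|\Box_ku\|_{\UD}<\infty .
\end{equation}
This is the space of \cite{HW} on the time interval $\R_+$. Clearly $\|S(t)f\|_{\XD}\le\|f\|_{\Ma}$.

We quote two classical facts: Strichartz' inequality \cite{St}, and the embedding $V^q_{-,rc}\subset U^2$ for $q<2$ (see \cite{KT} and \cite[Corollary 2.6]{HHK}).

\begin{prop}\label{known}
{\rm(a)} $\|S(t)f\|_{L^p_{t,x}}\lesssim\|f\|_2$.

{\rm(b)} If $1\le q<2$, $G\in C(\R_+,L^2)$ and $G(0)=0$, then
$$
\|S(t)G(t)\|_{\UD}\le C_q\sup_{0\le t_0<\dots<t_n}\Big(\sum_{i=1}^n\|G(t_i)-G(t_{i-1})\|_2^q\Big)^{1/q}.
$$
\end{prop}

\begin{lem}
For $u\in\UD$ we have
\begin{equation}\label{basic}
\sup_t\|u(t)\|_2+\|u\|_{L^p_{t,x}}+\Big(\sum_k\|\Box_ku\|_{\UD}^2\Big)^{1/2}\lesssim\|u\|_{\UD}.
\end{equation}
If the spectrum of $u$ lies in a ball of radius $\ell$, then
\begin{equation}\label{bern}
\|u\|_{L^\infty_{t,x}}\lesssim\ell^{d/2}\|u\|_{\UD},\qquad \|u\|_{L^r_{t,x}}\lesssim\ell^{\sigma}\|u\|_{\UD}.
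\end{equation}
\end{lem}

\begin{proof}
It suffices to check \eqref{basic} on atoms. There it follows from Proposition \ref{known}(a), $p\ge2$ and $\sum_k\psi_k^2\le1$. The first bound in \eqref{bern} is Bernstein's inequality. The second follows by H\"older's inequality between $L^p$ and $L^\infty$, since $\frac d2(1-\frac pr)=\sigma$.
\end{proof}

\subsection{The Duhamel integral}

For $F\in L^{p'}_{t,x}$ put
$$
\|F\|_*=\sup\Big\{\Big|\iint F\,\overline w\,dx\,dt\Big|:\ \|w\|_{\UD}\le1\Big\}\lesssim\|F\|_{L^{p'}_{t,x}} .
$$
The next lemma is an elementary substitute for the duality and interpolation theorems of \cite{HHK}, on which it is modelled.

\begin{lem}\label{duh}
Let $F\in L^{p'}_{t,x}$ and $0\le\theta<1$. Then $S(-t)\Du F(t)$ belongs to $C([0,\infty],L^2)$, and
$$
\|\Du F\|_{\UD}\le C_\theta\|F\|_{L^{p'}_{t,x}}^{1-\theta}\|F\|_*^\theta .
$$
\end{lem}

\begin{proof}
Let $G(t)=\int_0^tS(-\tau)F(\tau)\,d\tau$. The dual of Proposition \ref{known}(a) gives
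$$
\|G(b)-G(a)\|_2\lesssim\|F\|_{L^{p'}([a,b]\times\R^d)}.
$$
Thus $G$ is continuous on $[0,\infty]$, and its increments $g_i=G(t_i)-G(t_{i-1})$ along any partition satisfy $\|(g_i)\|_{\ell^{p'}L^2}\lesssim\|F\|_{L^{p'}_{t,x}}$. For $w=\sum_i\chi_{[t_{i-1},t_i)}S(t)g_i$ we have $\iint F\overline w=\sum_i\|g_i\|_2^2$, so $\|(g_i)\|_{\ell^2L^2}\le\|F\|_*$. H\"older's inequality now gives
$$
\|(g_i)\|_{\ell^qL^2}\lesssim\|F\|_{L^{p'}_{t,x}}^{1-\theta}\|F\|_*^\theta,\qquad \frac1q=\frac{1-\theta}{p'}+\frac\theta2>\frac12 .
$$
Apply Proposition \ref{known}(b).
\end{proof}

\section{Bilinear Estimates}\label{bil}

We need the bilinear $L^2$ estimate of \cite{Bo98,OT} in the following form. The usual proof is included.

\begin{lem}\label{bilinear}
Let $u,v\in\UD$ have spectra in two balls at distance at least $D>0$ from each other, the first of radius $\ell$. Then
$$
\|uv\|_{L^\rho_{t,x}}\lesssim\ell^\sigma(\ell/D)^{1/(2\kappa)}\|u\|_{\UD}\|v\|_{\UD}.
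$$
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{L2}
\|uv\|_{L^2_{t,x}}\lesssim\ell^{(d-1)/2}D^{-1/2}\|u\|_{\UD}\|v\|_{\UD}.
\end{equation}
After a rotation, $\eta_1-\xi_1\ge D$ for $\xi=(\xi_1,\xi')$ in the first ball and $\eta$ in the second. For $f,g$ with spectra in these balls, write
$$
S(t)f\,S(t)g=c\int\Big(\iint e^{\ii x\cdot(\xi+\eta)-\ii t(|\xi|^2+|\eta|^2)}\widehat f(\xi)\widehat g(\eta)\,d\xi_1\,d\eta\Big)d\xi' ,
$$
omitting $\xi'$ if $d=1$. For fixed $\xi'$, the map $(\xi_1,\eta)\mapsto(\xi+\eta,|\xi|^2+|\eta|^2)$ is injective on the domain of integration, with Jacobian $2|\eta_1-\xi_1|\ge2D$. By Minkowski, Plancherel and Cauchy--Schwarz,
$$
\|S(t)f\,S(t)g\|_{L^2_{t,x}}\lesssim D^{-1/2}\|g\|_2\int\|\widehat f(\cdot,\xi')\|_{L^2(\R)}\,d\xi'\lesssim\ell^{(d-1)/2}D^{-1/2}\|f\|_2\|g\|_2 .
$$
For two atoms with spectra in the balls, square this bound and sum over the intersections of their time intervals. Fourier projection onto a ball maps atoms to atoms, so \eqref{L2} follows.

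By the last identity in \eqref{exponents},
$$
\|uv\|_{L^\rho_{t,x}}\le\|uv\|_{L^2_{t,x}}^{1/\kappa}\big(\|u\|_{L^\infty_{t,x}}\|v\|_{L^p_{t,x}}\big)^{1-1/\kappa}.
$$
Insert \eqref{L2}, \eqref{bern} and \eqref{basic}.
\end{proof}

\section{Multi-linear Estimates}\label{multi}

\begin{prop}\label{mult}
For $s\ge s_\kappa$,
$$
\|\Du(u_1\overline{u_2}u_3\cdots\overline{u_{m-1}}u_m)\|_{\XD}\lesssim\prod_{j=1}^m\|u_j\|_{\XD}.
$$
\end{prop}

\subsection{Proof of Proposition \ref{mult}}

By \eqref{basic}, \eqref{bern} and $s\ge\alpha\sigma\ge0$, each series $u_j=\sum_k\Box_ku_j$ converges absolutely in $L^p_{t,x}\cap L^r_{t,x}$. The expanded product therefore converges absolutely in $L^{p'}_{t,x}$, and $\Du$ may be applied term by term. So it suffices to prove
\begin{equation}\label{goal}
\|\Du F\|_{\XD}\lesssim\prod_{j=1}^mM_j^s,\qquad F=w_1\overline{w_2}w_3\cdots\overline{w_{m-1}}w_m,
\end{equation}
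where $\|w_j\|_{\UD}\le1$, the spectrum of $w_j$ lies in some $B_{k^{(j)}}$, and $M_j=N_{k^{(j)}}$. Let $\zeta_j$ be the centre of $B_{k^{(j)}}$, and put
$$
N=\max_jM_j,\quad L=N^\alpha,\quad \zeta_0=\zeta_1-\zeta_2+\dots+\zeta_m,\quad K=L+|\zeta_0|,\quad A=N^{-s_\kappa}\prod_{j=1}^mM_j^{s_\kappa}.
$$
Then $K\lesssim N$, and the spectrum of $F$ lies in $B=B(\zeta_0,mC_0L)$.

\medskip
{\bf Step 1.} We claim that
\begin{equation}\label{cost}
\|\Du F\|_{\XD}\lesssim N^s(N/K)^{\alpha/\kappa}\|\Du F\|_{\UD}.
\end{equation}
Only the indices in $\Lambda=\{k:B_k\cap B\ne\emptyset\}$ contribute to the left side. For these, \eqref{cover} gives $N_k\lesssim N$, and hence $B_k\subset B(\zeta_0,CL)$. Since $N_k^{2s_\kappa}\sim|B_k|N_k^{-2\alpha/\kappa}$, bounded overlap gives
$$
\sum_{k\in\Lambda}N_k^{2s_\kappa}\lesssim\int_{B(\zeta_0,CL)}|\xi|^{-2\alpha/\kappa}\,d\xi\lesssim L^dK^{-2\alpha/\kappa}=N^{2s_\kappa}(N/K)^{2\alpha/\kappa}.
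$$
To bound the integral we used $|\xi|\sim K$ if $|\zeta_0|\ge2CL$; otherwise $K\sim L$, and we used $2\alpha/\kappa<d$. As $N_k^s\lesssim N^{s-s_\kappa}N_k^{s_\kappa}$ on $\Lambda$, Cauchy--Schwarz and \eqref{basic} yield \eqref{cost}.

\medskip
{\bf Step 2.} We claim that
\begin{equation}\label{gain}
\|F\|_{L^{p'}_{t,x}}\lesssim A,\qquad \|F\|_*\lesssim(K/N)^{1/\kappa}A .
\end{equation}
For the first bound, put a factor with $M_j=N$ in $L^p_{t,x}$ and the others in $L^r_{t,x}$, and use \eqref{basic} and \eqref{bern}. The second bound follows from the first unless $K<cN$, where $c>0$ is a small constant at our disposal.

Assume then that $K<cN$. We must estimate $\iint F\overline{w_0}$ for $\|w_0\|_{\UD}\le1$. By projecting, we may take the spectrum of $w_0$ in $B$. Put $M_0=N$, so that for every $0\le j\le m$ the spectrum of $w_j$ lies in $B(\zeta_j,mC_0M_j^\alpha)$.

Choose $j\ge1$ with $M_j=N$. By \eqref{cover}, $|\zeta_j-\zeta_0|\ge N-K\ge N/2$. Hence there are an even index $a$ and an odd index $b$ with $|\zeta_a-\zeta_b|\ge N/4$: take $(0,j)$ if $j$ is odd, and one of $(0,1)$, $(j,1)$ otherwise. Match the remaining $\kappa$ even indices with the remaining $\kappa$ odd ones in any way. Since
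$$
\zeta_0+\zeta_2+\dots+\zeta_{m-1}=\zeta_1+\zeta_3+\dots+\zeta_m,
$$
the differences along these $\kappa$ pairs add up to $\zeta_b-\zeta_a$. One of them has length at least $N/(4\kappa)$.

We have thus found two disjoint pairs $\{i,i'\}$ with $|\zeta_i-\zeta_{i'}|\ge N/(4\kappa)$. All the radii are at most $mC_0cN$, so for small $c$ the two balls of such a pair are at distance $\gtrsim N$. Moreover one member of the pair, say $i'$, has $|\zeta_{i'}|\ge N/(8\kappa)$, and hence $M_{i'}\sim N$. Lemma \ref{bilinear} with $\ell\sim M_i^\alpha\le K$ gives
$$
\|w_iw_{i'}\|_{L^\rho_{t,x}}\lesssim(K/N)^{1/(2\kappa)}M_i^{s_\kappa}\sim(K/N)^{1/(2\kappa)}(M_iM_{i'}/N)^{s_\kappa}.
$$
Put the two pairs in $L^\rho_{t,x}$ and the other $2\kappa-2$ functions in $L^r_{t,x}$. By \eqref{exponents} and \eqref{bern},
$$
\iint\prod_{j=0}^m|w_j|\,dx\,dt\lesssim(K/N)^{1/\kappa}N^{-2s_\kappa}\prod_{j=0}^mM_j^{s_\kappa}=(K/N)^{1/\kappa}A .
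$$
This proves \eqref{gain}.

\medskip
{\bf Step 3.} By \eqref{gain} and Lemma \ref{duh} with $\theta=\alpha$, we have $\|\Du F\|_{\UD}\lesssim(K/N)^{\alpha/\kappa}A$. Then \eqref{cost} gives
$$
\|\Du F\|_{\XD}\lesssim N^sA=N^{s-s_\kappa}\prod_{j=1}^mM_j^{s_\kappa}\le\prod_{j=1}^mM_j^s,
$$
which is \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{main}(i)}

Let $\mathcal Tu$ be the right side of \eqref{NLSi}. Proposition \ref{mult} gives
\begin{align*}
\|\mathcal Tu\|_{\XD}&\le\|u_0\|_{\Ma}+C\|u\|_{\XD}^m,\\
\|\mathcal Tu-\mathcal Tv\|_{\XD}&\le C\big(\|u\|_{\XD}+\|v\|_{\XD}\big)^{2\kappa}\|u-v\|_{\XD}.
\end{align*}
For small $\varepsilon$, $\mathcal T$ is therefore a contraction of the ball of radius $2\|u_0\|_{\Ma}$ in $\XD$, and its fixed point $u$ is a Lipschitz function of $u_0$.

By Lemma \ref{duh}, $S(-t)u(t)\in C([0,\infty],L^2)$. Since $\sum_kN_k^s\sup_t\|\Box_ku(t)\|_2\lesssim\|u\|_{\XD}$, dominated convergence gives $S(-t)u(t)\in C([0,\infty],\Ma)$. This yields the continuity, the uniform bound and the scattering.

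Finally, let $u,v\in\XD\subset L^p_{t,x}\cap L^r_{t,x}$ be two solutions, of any size, with the same datum. Suppose that they agree up to the left endpoint of an interval $I$. By \eqref{basic} and Lemma \ref{duh} with $\theta=0$,
$$
\|u-v\|_{L^p(I\times\R^d)}\le C\big(\|u\|_{L^r(I\times\R^d)}+\|v\|_{L^r(I\times\R^d)}\big)^{2\kappa}\|u-v\|_{L^p(I\times\R^d)}.
$$
Divide $\R_+$ into finitely many intervals on which the coefficient on the right is less than one. Then $u=v$ on each of them in turn. \qed

\section{Ill Posedness}\label{ill}

Fix $T>0$ and an integer $\nu>d/2$, so that $H^\nu$ is an algebra and $H^\nu\subset M^0_{2,1}\subset L^\infty$. Fix also $\phi$ with $\widehat\phi\in C_c^\infty(B(0,1))$ and $\|\phi\|_2=1$. We use the classical local theory \cite[Section 3.3]{Tao}: a Schwartz datum has a unique maximal solution $u\in C([0,T^*),\mathscr S)$, given locally by Picard iteration in $H^\nu$, and $\|u(t)\|_\infty$ is unbounded if $T^*<\infty$.

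\subsection{Proof of Theorem \ref{main}(ii)}

For $k\in\Z^d$ let $L=N_k^\alpha$ and $f(x)=L^{d/2}e^{\ii x\cdot\omega_k}\phi(Lx)$. Then $\|f\|_2=1$ and the spectrum of $f$ lies in $B_k$. Hence
\begin{equation}\label{packet}
\|f\|_{\Ma}\lesssim N_k^s,\qquad |\langle g,S(T)f\rangle|\lesssim N_k^{-s}\|g\|_{\Ma}\quad\text{for all }g\in\Ma .
\end{equation}
For small real $\delta$ we have $\delta f\in\mathcal D_T$, and Picard iteration gives
$$
\langle\Phi_T(\delta f),S(T)f\rangle=\delta+\ii\lambda J\delta^m+o(\delta^m),\qquad J=\int_0^T\|S(t)f\|_{m+1}^{m+1}\,dt .
$$
If a solution map were $C^m$ near zero, its $m$-th derivative at zero would be a bounded $m$-linear map. By \eqref{packet} this would give $J\lesssim N_k^{2\kappa s}$, uniformly in $k$. But Galilean invariance, scaling and $L\ge1$ give
$$
J=L^{d\kappa-2}\int_0^{L^2T}\|S(t)\phi\|_{m+1}^{m+1}\,dt\gtrsim L^{d\kappa-2}=N_k^{2\kappa s_\kappa}.
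$$
For $s<s_\kappa$ this is a contradiction as $|k|\to\infty$. \qed

\subsection{Proof of Theorem \ref{main}(iii)}

Now $\alpha=0$, and we abbreviate $M^s=M^s_{2,1}$. Let $s<0$, and let $\Gamma\subset\R^2$ be the closure of
$$
\big\{(\|f\|_{M^s},\|\Phi_Tf\|_{M^s}):\ f\in\mathcal D_T\big\}.
$$
The two lemmas below show that $\Gamma$ contains rays from the origin of arbitrarily large slope, which proves (iii). The first combines Galilean boosts, as in \cite{CCT,KPV}, with the decoupling of distant translates familiar from concentration compactness \cite{BG}.

\begin{lem}
If $f\in\mathcal D_T$ and $a>0$, then $a(\|f\|_{M^0},\|\Phi_Tf\|_{M^0})\in\Gamma$.
\end{lem}

\begin{proof}
We first show that $\sqrt n\,\Gamma\subset\Gamma$ for $n\in\mathbb N$. Let $u\in C([0,T],\mathscr S)$ be a solution, and put $U_y=\sum_{j=1}^nu(t,x-jye_1)$. Then $U_y$ is bounded in $C([0,T],H^\nu)$ uniformly in $y$. It solves NLS up to an error consisting of products which contain two different translates of $u$. This error tends to zero in $C([0,T],H^\nu)$ as $y\to\infty$. Let $v_y$ be the solution with datum $U_y(0)$. As long as $t\le T$ and $\|v_y-U_y\|_{H^\nu}\le1$, we have
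$$
\|(v_y-U_y)(t)\|_{H^\nu}\le o(1)+C\int_0^t\|(v_y-U_y)(\tau)\|_{H^\nu}\,d\tau,
$$
with $C$ independent of $y$. By Gronwall's inequality, $v_y$ exists on $[0,T]$ for large $y$, and $v_y-U_y\to0$ in $C([0,T],H^\nu)$. Distant translates are asymptotically orthogonal, so $\|\Box_kU_y(t)\|_2\to\sqrt n\|\Box_ku(t)\|_2$. Dominated convergence in $k$ now gives $\|v_y(t)\|_{M^s}\to\sqrt n\|u(t)\|_{M^s}$ for $t=0,T$. Thus $\sqrt n\,\Gamma\subset\Gamma$.

Now let $u$ have datum $f$, and let $u^N$ be its Galilean transform \eqref{sym} with $\omega=Ne_1$, $N\in\mathbb N$. Since $(\langle k+Ne_1\rangle/N)^s\lesssim\langle k\rangle^{|s|}$, dominated convergence gives, for $t=0,T$,
$$
N^{-s}\|u^N(t)\|_{M^s}=\sum_k\Big(\frac{\langle k+Ne_1\rangle}N\Big)^s\|\Box_ku(t)\|_2\longrightarrow\|u(t)\|_{M^0}\qquad(N\to\infty).
$$
Multiply the point of $\Gamma$ given by $u^N$ by $\sqrt n$, where $n=\lceil a^2N^{-2s}\rceil$. As $s<0$, we have $\sqrt n\,N^s\to a$, and the lemma follows.
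\end{proof}

\begin{lem}
There is no constant $C$ such that $\|\Phi_Tf\|_{M^0}\le C\|f\|_{M^0}$ for all $f\in\mathcal D_T$.
\end{lem}

\begin{proof}
Suppose that there is. Then every Schwartz solution $u$ is global. Indeed, if $T^*<\infty$ and $T^*/2\le\tau<T^*$, rescale $u$ by \eqref{sym} with $\mu^2=\tau/T$. The assumed bound gives
$$
\|u(\tau)\|_\infty\lesssim\|u(\tau,\mu\,\cdot)\|_{M^0}\lesssim\|u(0,\mu\,\cdot)\|_{H^\nu}.
$$
Since $\mu$ stays in a compact subset of $(0,\infty)$, the right side is bounded. This contradicts $T^*<\infty$.

Let $V(t)=\|xu(t)\|_2^2$ and $q=2\kappa+2$. We use the virial and pseudoconformal identities \cite{GV,Gl}, which for Schwartz solutions follow by integration by parts:
\begin{gather*}
V''=8E-\frac{4\lambda(d\kappa-2)}{\kappa+1}\|u\|_q^q,\\
P(t):=\|xS(-t)u(t)\|_2^2-\frac{4\lambda t^2}{\kappa+1}\|u(t)\|_q^q=V-tV'+4t^2E .
\end{gather*}
Take $u(0)=R\phi$ with $R$ large. If $\lambda>0$, then $V''\le8E<0$ for all $t\ge0$, which contradicts $V\ge0$. This is Glassey's argument.

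If $\lambda<0$, then $P'=t(8E-V'')\le0$, so $P(T)\le R^2\|x\phi\|_2^2$. Put $g_R=R^{-1}S(-T)u(T)$. Conservation of mass, the assumed bound and the bound on $P(T)$ give
$$
\|g_R\|_2=1,\qquad \|g_R\|_{M^0}+\|xg_R\|_2\lesssim1,\qquad \|S(T)g_R\|_q^q\lesssim R^{-2\kappa}.
$$
Since $1\lesssim\sum_k\|\Box_kg_R\|_2^2\le\|g_R\|_{M^0}\sup_k\|\Box_kg_R\|_2$, there is $k=k(R)$ such that $h_R=e^{-\ii k\cdot x}\Box_kg_R$ has $\|h_R\|_2\gtrsim1$. The functions $\widehat h_R=\psi_0\,\widehat g_R(\cdot+k)$ are supported in a fixed ball and bounded in $H^1$. By Rellich's theorem, $h_R\to h\ne0$ in $L^2$ along a sequence $R\to\infty$. On the other hand, Galilean invariance gives
$$
\|S(T)h_R\|_q=\|\Box_kS(T)g_R\|_q\lesssim\|S(T)g_R\|_q\to0 .
$$
Hence $S(T)h=0$, a contradiction.
\end{proof}

\end{document}
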